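\documentclass[a4paper]{llncs}
\usepackage{fullpage,amsmath,amssymb,tikz}
\spnewtheorem{myclaim}{Claim}{\bfseries}{\itshape}
\newcommand{\UPE}{\textup{\textsc{UPE}}}
\newcommand{\FUE}{\textup{\textsc{UPE-FUE}}}

\title{Extending Upward Planar Drawings Is Hard for Paths:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\pagestyle{plain}
\maketitle

\begin{abstract}
The \textsc{Upward Planarity Extension} problem asks whether a given drawing of a subgraph $H$ of a directed graph $G$ is part of some upward planar drawing of $G$. Da Lozzo, Di Battista, and Frati proved it NP-complete even if $G$ is connected, the upward embedding of $G$ is prescribed, and $H$ has all the vertices of $G$ and none of its edges. Their proof builds on an earlier reduction for \textsc{Partial Level Planarity}.

This paper makes two contributions.
\begin{itemize}
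\item First, it gives a short, self-contained proof of that theorem, by a direct reduction from \textsc{3-Coloring}.
\item Second, the same proof shows that the problem is NP-complete when $G$ is a single path or a single cycle, with or without a prescribed embedding. This settles a question of the same authors.
\end{itemize}
\end{abstract}

\section{Introduction}

An extension problem asks whether a partial solution can be completed. In graph drawing, the partial solution is a drawing of a subgraph, and the difficulty depends on the drawing style. For planar drawings there is a linear-time test~\cite{Angelini}. For \emph{upward} planar drawings of directed graphs, in which every edge rises from its tail to its head, the problem is NP-hard even if nothing has been drawn yet~\cite{GT}. However, that source of hardness disappears once the embedding is fixed~\cite{BDLM}.

Da Lozzo, Di Battista, and Frati~\cite{DDF} introduced the following two problems. An instance of \textsc{Upward Planarity Extension} (\UPE) is a triple $\langle G,H,\Gamma_H\rangle$ consisting of a directed graph $G$, a subgraph $H$, and an upward planar drawing $\Gamma_H$ of $H$. It is positive if some upward planar drawing of $G$ restricts to $\Gamma_H$. In the variant \emph{with Fixed Upward Embedding} (\FUE), the left-to-right orders of the incoming and of the outgoing edges of every vertex are prescribed as well. Their main hardness result~\cite[Theorem~2]{DDF} is that \FUE{} is NP-complete, even if $G$ is connected and $H=(V(G),\emptyset)$. That theorem is the subject of this paper.

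\smallskip\noindent\textbf{Related problems.}
The proof in~\cite{DDF} has three stages. It starts from the NP-hardness proof of Br\"uckner and Rutter~\cite{BR} for \textsc{Partial Level Planarity}. It then inspects their plug and socket gadgets to show that the upward embedding can be prescribed. Finally, a second reduction gives every vertex a position.

When $H=(V(G),\emptyset)$, the \UPE{} problem is equivalent to \textsc{Ordered Level Planarity}. Klemz and Rote~\cite{KR} proved the latter NP-hard for disjoint unions of paths with at most two vertices per level, by a reduction from \textsc{Planar Monotone 3-SAT}. Bla\v{z}ej et al.~\cite{Blazej} showed that it is XNLP-complete with respect to the number of levels, even for connected graphs. Klemz and Sieper~\cite{KS} sketch a brief reduction from \textsc{3-Partition} to \textsc{Constrained Level Planarity} on trees. It uses the gadgets of~\cite{BR} and depends on the freedom to permute the edges at the root, which a fixed embedding removes.

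On the algorithmic side, \UPE{} and \FUE{} are efficiently solvable for $st$-graphs. They are also polynomial for paths and cycles, provided that $H$ has no edges and its vertices have distinct $y$-coordinates~\cite{DDF}. Whether this proviso is needed was left open in~\cite{DDF}. Chekan, Ganian, and Korchemna~\cite{CGK} give a fixed-parameter algorithm for \UPE{} with connected $H$.

\smallskip\noindent\textbf{Our contributions.}
We prove the theorem of Da Lozzo et al.\ by a single linear-size reduction (Section~\ref{se:complexity}). The only external result we use is that deciding whether a graph has a proper $3$-coloring is NP-hard~\cite{GJS}. The graph we construct is a path or a cycle, and at most two of its vertices share a $y$-coordinate (Theorem~\ref{th:main}). The same argument works with and without a prescribed embedding, so it also reproves the hardness result of~\cite{KR}. Together with Corollary~\ref{co:distinct}, it shows that neither half of the proviso above can be dropped, unless $\mathrm{P}=\mathrm{NP}$. To our knowledge, hardness for a single path or cycle is new.

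The path is a chain of nested zigzags. One zigzag has three teeth, which are the colors, and each vertex of the graph to be colored must choose one of them. Each edge contributes two teeth, which must cover the teeth chosen by its two endpoints. Their heights make it impossible for them to cover the same one.

Two ingredients are borrowed. Klemz and Rote~\cite{KR} also fix the order of monotone paths by subdividing them on a common level. Zigzags that obstruct each other because of their heights appear in the plugs and sockets of~\cite{BR}.

\section{Preliminaries}

All graphs are simple. As in~\cite{DDF}, a \emph{directed path} or \emph{directed cycle} is an arbitrary orientation of a path or cycle. A drawing is \emph{upward planar} if the $y$-coordinate strictly increases along each edge, from tail to head, and edges meet only at common end-vertices. Its \emph{upward embedding} records, for each vertex, the left-to-right order of the outgoing edges just above it and of the incoming edges just below it. The \emph{height} of a point is its $y$-coordinate. The input drawing $\Gamma_H$ is a polyline drawing with rational coordinates.

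We need the standard fact that only the orders along horizontal lines matter; see, e.g.,~\cite{KR}.

\begin{lemma}\label{le:slide}
Let $\Gamma$ be an upward planar drawing. Take finitely many horizontal lines that together contain all the vertices, and call \emph{nodes} the points where $\Gamma$ meets them. Move the lines vertically and the nodes along their lines, preserving the order of the lines and the order of the nodes on each line. Redraw each piece of an edge between consecutive nodes as a segment. The result is an upward planar drawing with the same upward embedding.
\end{lemma}

\begin{proof}
Consider two pieces between the same two consecutive lines. They do not cross, so one of them is weakly to the left of the other at both ends. It is strictly to the left at one end at least, since the graph is simple. These relations survive the move. Hence the two segments keep their left-to-right order and meet at most in a common vertex. \qed
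\end{proof}

\section{Complexity of the UPE and UPE-FUE Problems}\label{se:complexity}

We first deal with membership in NP, for arbitrary instances. As in~\cite{DDF}, the argument rests on the orders along horizontal lines.

\begin{lemma}\label{le:np}
Both \UPE{} and \FUE{} belong to NP.
\end{lemma}

\begin{proof}
Given a solution, apply Lemma~\ref{le:slide} to the lines through the vertices of $G$ and the bends of $\Gamma_H$. Keep in place the lines that contain a vertex or bend of $\Gamma_H$. Space the other lines evenly between them, and at unit distances beyond them. Between consecutive kept lines, $\Gamma_H$ consists of non-crossing segments, whose order is the same at all heights. Thus, on each line, we can put the nodes belonging to $H$ at the points where $\Gamma_H$ now meets that line, and space the other nodes evenly in the same way. This gives a polyline solution with polynomially many bends and with rational coordinates of polynomial length. Such a drawing can be guessed and verified in polynomial time. \qed
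\end{proof}

We now come to the main result.

\begin{theorem}\label{th:main}
The \UPE{} and \FUE{} problems are NP-complete, even if (i) $G$ is a directed path, (ii) $H=(V(G),\emptyset)$, and (iii) no three vertices have the same height in $\Gamma_H$. The same holds with ``cycle'' in place of ``path''.
\end{theorem}

\begin{proof}
By Lemma~\ref{le:np}, only hardness remains. Let $K$ be a graph with vertices $1,\dots,n$ and $m$ edges, where $n\ge1$, and let $N=n+1+2m$. We build an instance that is positive if and only if $K$ is $3$-colorable.

\smallskip\noindent\textbf{The graph.}
A \emph{lane with $q$ teeth} is a path with $2q$ edges whose vertices are alternately sources and sinks, beginning with a source. Its edges are called \emph{strands} and are numbered $1,\dots,2q$ along the lane. Its sinks are \emph{peaks}, its two end-vertices are \emph{feet}, and its other sources are \emph{valleys}. The $k$-th \emph{tooth} consists of strands $2k-1$ and $2k$, which meet at the $k$-th peak. If $q=5$, then the third tooth, made of strands $5$ and $6$, is the \emph{middle tooth}, and its peak is the \emph{middle peak}.

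Take the following lanes $L_1,\dots,L_N$.
\begin{itemize}
\item For each vertex $v$ of $K$, the lane $L_v$ has five teeth and is \emph{owned} by $v$. We write $s_v$ for its strand $5$.
\item The \emph{palette} $L_{n+1}$ has three teeth.
\item For the $j$-th edge $e=\{u,v\}$ of $K$, the \emph{edge lanes} $X_e=L_{n+2j}$ and $Y_e=L_{n+2j+1}$ have five teeth each. They are owned by $u$ and by $v$, respectively.
\end{itemize}
For $1\le i<N$, identify the first vertices of $L_i$ and $L_{i+1}$ if $i$ is odd, and their last vertices if $i$ is even. This chains the lanes into one path.

To \emph{require} that a strand $s$ be left of a strand $t$, we subdivide each of them with a new vertex. These two vertices form a \emph{marker pair}, and will be placed side by side. A subdivided strand is still called a strand. We make the following requirements.
\begin{description}
\item[(R1)] For every vertex $v$ of $K$, strand $1$ of the palette is left of $s_v$, and $s_v$ is left of strand $6$ of the palette.
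\item[(R2)] For every edge lane, with owner $v$, strand $5$ of the lane is left of $s_v$, and $s_v$ is left of strand $6$ of the lane.
\end{description}
The resulting path is $G$, and $H=(V(G),\emptyset)$.

\smallskip\noindent\textbf{The positions.}
Make a list consisting of all the feet, then the valleys of $L_1,\dots,L_N$ lane by lane, then the marker pairs, and finally the peaks of $L_1,\dots,L_N$ lane by lane. Markers on the same strand are listed in their order along it. For each edge $e$ of $K$, list the middle peak of $X_e$ last in its lane and the middle peak of $Y_e$ first in its lane, and then \emph{swap} these two consecutive items.

If the $h$-th item is a vertex, place it at $(0,h)$. If it is the marker pair requiring $s$ to be left of $t$, place the marker of $s$ at $(0,h)$ and that of $t$ at $(1,h)$. This defines $\Gamma_H$, which satisfies (iii) and the following properties.
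\begin{description}
\item[(H1)] If $i<j$, every valley of $L_i$ is lower than every valley of $L_j$.
\item[(H2)] If $i<j$, every peak of $L_i$ is lower than every peak of $L_j$, with one exception for each edge $e$ of $K$: the middle peak of $X_e$ is higher than the middle peak of $Y_e$.
\end{description}

For \FUE, we prescribe that the strand with the smaller number is on the left at every peak and valley. At the foot shared by $L_i$ and $L_{i+1}$, the strand of $L_{i+1}$ is on the left if and only if $i$ is odd.

To obtain a cycle instead of a path, add a source $z$ to $G$ and $H$, place it at $(0,0)$, and join it in $G$ to both ends of the path. At $z$, the edge toward $L_N$ is on the left if and only if $N$ is odd.

The instance has $O(n+m)$ vertices and is built in polynomial time. The next two claims prove the reduction correct for both problems at once.

\begin{myclaim}\label{cl:sound}
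If $\Gamma_H$ extends to an upward planar drawing of $G$, with any upward embedding, then $K$ is $3$-colorable.
\end{myclaim}

\begin{proof}
Every strand starts below all the markers and ends above them, and strands meet only at their ends. So the strands have the same left-to-right order at the heights of all the markers, and this order satisfies (R1) and (R2). The word ``between'' refers to this order. Fix a horizontal line through a marker. The \emph{span} of a tooth is the closed interval that its two strands bound on this line. We use one geometric fact.
\begin{quote}
$(*)$ \emph{A strand lying between two strands that meet at a peak or valley $w$ does not reach the height of $w$.}
\end{quote}
Indeed, it cannot cross the two strands, so it would have to pass through $w$, which belongs to no third strand. This fact has the following consequence.
\begin{quote}
$(**)$ \emph{If the spans of two distinct teeth intersect, then the span of the tooth with the higher peak contains the other span.}
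\end{quote}
Indeed, by $(*)$, neither end of the span of the higher tooth lies in the span of the lower one.

Let $v$ be a vertex of $K$. By (R1), $s_v$ lies between strands $k$ and $k+1$ of the palette, for some $k$. By (H1), $s_v$ starts below all the valleys of the palette, so by $(*)$ these two strands do not meet at a valley. Hence they form a tooth. Let $c(v)\in\{1,2,3\}$ be its number.

Consider an edge lane owned by $v$. By (R2), the span of its middle tooth meets $s_v$, and so it intersects the span of tooth $c(v)$ of the palette. By (H2) and $(**)$, it contains that span.

Now suppose that $c(u)=c(v)$ for an edge $e=\{u,v\}$. Then the spans of the middle teeth of $X_e$ and $Y_e$ intersect. By (H2) and $(**)$, strand $6$ of $Y_e$ lies between strands $5$ and $6$ of $X_e$. Strand $7$ of $Y_e$ does not, by $(*)$, because it rises to the fourth peak of $Y_e$, which is higher than the middle peak of $X_e$. Therefore, strand $5$ or strand $6$ of $X_e$ lies between strands $6$ and $7$ of $Y_e$. The latter two meet at a valley of $Y_e$, while the former starts at a valley of $X_e$, which is lower by (H1). This contradicts $(*)$, so $c$ is a proper coloring. \qed
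\end{proof}

\begin{myclaim}\label{cl:complete}
If $K$ is $3$-colorable, then $\Gamma_H$ extends to an upward planar drawing of $G$ with the prescribed upward embedding.
\end{myclaim}

\begin{proof}
Let $c\colon V(K)\to\{1,2,3\}$ be a proper coloring. We draw the lanes as nested skylines, with the correct heights but with convenient $x$-coordinates; see Fig.~\ref{fi:skylines}.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[x=0.48cm,y=0.42cm]
\fill[red!15] (-1,1.6) rectangle (1,7.4);
\fill[blue!15] (6,2.2) rectangle (12,6.7);
\draw[thick] (-0.5,0)--(-0.5,5)--(0.5,5)--(0.5,1)--(8.5,1)--(8.5,5)--(9.5,5)
 --(9.5,1)--(17.5,1)--(17.5,5)--(18.5,5)--(18.5,0);
\draw[thick,red!80!black] (-2.6,0)--(-2.6,6)--(-2.2,6)--(-2.2,1.6)--(-1.8,1.6)
 --(-1.8,6)--(-1.4,6)--(-1.4,1.6)--(-1,1.6)--(-1,7.4)--(1,7.4)--(1,1.6)--(8,1.6)
 --(8,6)--(10,6)--(10,1.6)--(17,1.6)--(17,6)--(19,6)--(19,0);
\draw[thick,blue!80!black] (-3,0)--(-3,8.1)--(3,8.1)--(3,2.2)--(5.1,2.2)--(5.1,8.1)
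 --(5.5,8.1)--(5.5,2.2)--(6,2.2)--(6,6.7)--(12,6.7)--(12,2.2)--(12.5,2.2)
 --(12.5,8.1)--(12.9,8.1)--(12.9,2.2)--(15,2.2)--(15,8.1)--(21,8.1)--(21,0);
\node at (0,4) {$1$}; \node at (9,4) {$2$}; \node at (18,4) {$3$};
\node at (13.5,0.3) {palette};
\node[red!80!black] at (19.8,3) {$X_e$};
\node[blue!80!black] at (21.8,3) {$Y_e$};
\end{tikzpicture}
\caption{The skylines of the palette, $X_e$, and $Y_e$, for an edge $e=\{u,v\}$ with $c(u)=1$ and $c(v)=2$ (not to scale). The middle teeth are shaded. The vertex lanes lie under the palette and are not shown.}
\label{fi:skylines}
\end{figure}

For $1\le i\le N+1$ and $1\le k\le 3$, let $J_{i,k}=[4Nk-i,\,4Nk+i]$. Intervals with different $k$ are disjoint. Give the lane $L_i$ the three \emph{main} intervals $J_{i,1},J_{i,2},J_{i,3}$. If $L_i$ has an owner, of color $k$, give it two more disjoint closed intervals of positive length in the interior of $J_{i+1,k}\setminus J_{i,k}$, with $3-k$ of them to the left of $J_{i,k}$ and $k-1$ to the right. Each lane now has one interval per tooth, and we match intervals to teeth from left to right. If the owner has color $k$, exactly two intervals precede $J_{i,k}$, so \emph{the middle tooth receives $J_{i,k}$}.

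Define a step function $f_i$ on the convex hull of the intervals of $L_i$. On the $k$-th interval, its value is the height of the $k$-th peak. On the gap following that interval, its value is the height of the $k$-th valley. Let $R_i=\{(x,y): y\le f_i(x)\}$. The boundary of $R_i$ is the \emph{skyline} of $L_i$. It has a vertical piece for each strand, the first and the last being downward rays, and a horizontal segment for each peak and each valley.

We check that $R_i$ lies in the interior of $R_{i+1}$, so that the skylines are pairwise disjoint. Every interval of $L_i$ lies in the interior of a main interval of $L_{i+1}$. By (H2), the peak over the former is lower than the peak over the latter, unless they are the middle peaks of $X_e$ and $Y_e$ for some $e=\{u,v\}$. This exception does not arise, since the intervals of these peaks are $J_{i,c(u)}$ and $J_{i+1,c(v)}$, and $c(u)\ne c(v)$. On the gaps of $L_i$, the function $f_i$ is smaller than every value of $f_{i+1}$, by (H1).

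We now turn the skylines into a drawing of $G$. Replace each horizontal segment by a wedge, $\wedge$ for a peak and $\vee$ for a valley, with its apex at the height of the segment. Sufficiently flat wedges create no crossing. Below the valleys, the $2N$ rays belong, from left to right, to $L_N,\dots,L_1,L_1,\dots,L_N$. Hence two strands that share a foot are adjacent rays, and we end them in a flat $\vee$ at the height of that foot. End the two remaining rays at the heights of their feet. In the case of a cycle, continue from there straight down past all the feet, and join the two curves at $z$, at height $0$. Finally, put every marker on its strand at its height.

This drawing is upward planar, has the prescribed embedding, and gives every vertex its height in $\Gamma_H$. The strand $s_v$ has $x$-coordinate $4Nc(v)-v$. Strands $1$ and $6$ of the palette are at $4N-(n+1)$ and $12N+(n+1)$. Strands $5$ and $6$ of an edge lane $L_i$ owned by $v$ are at $4Nc(v)-i$ and $4Nc(v)+i$, where $i>v$. Thus (R1) and (R2) hold, that is, every marker pair is in the correct order. No other vertices share a height, so Lemma~\ref{le:slide} moves all the vertices to their positions in $\Gamma_H$. \qed
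\end{proof}

Finally, the prescribed orders form an upward embedding of $G$ even when $K$ is not $3$-colorable, so the \FUE{} instance is always legitimate. To see this, undo the swaps and draw the skylines with a constant $c$. \qed
\end{proof}

Equal heights can be traded for edges in $H$. For general graphs, this was shown in~\cite[Corollaries~1 and~2]{DDF}.

\begin{corollary}\label{co:distinct}
The \UPE{} and \FUE{} problems are NP-complete for directed paths and for directed cycles, even if $V(H)=V(G)$ and all the vertices have distinct heights in $\Gamma_H$.
\end{corollary}

\begin{proof}
Consider the marker pair at height $h$, requiring $s$ to be left of $t$. Replace the marker of $s$ by an edge of $H$ drawn as the segment from $(0,h-\frac13)$ to $(0,h+\frac13)$. Replace the marker of $t$ by an edge of $H$ drawn as the segment from $(1,h-\frac14)$ to $(1,h+\frac14)$. Do so for every pair. The graph is still a path or a cycle, and all heights are distinct. The segments still force $s$ to be left of $t$, so the proof of Claim~\ref{cl:sound} is unchanged. In the last step of Claim~\ref{cl:complete}, move the nodes of $s$ to $x=0$ and those of $t$ to $x=1$ on the four new lines. This produces the two segments. \qed
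\end{proof}

\section{Conclusions and Open Problems}

A direct reduction from \textsc{3-Coloring} shows that extending an upward planar drawing is NP-complete, even if all the vertices are placed, no edge is drawn, the embedding is prescribed, and the graph is a path or a cycle. For paths and cycles, the polynomial-time algorithms of~\cite{DDF} therefore need both of their assumptions, unless $\mathrm{P}=\mathrm{NP}$.

Two questions are not answered by this reduction. The first was posed in~\cite{DDF}: what is the complexity of \FUE{} for general graphs, if $H$ has no edges and its vertices have distinct heights? Our requirements (R1) and (R2) cannot be expressed by markers in that setting. The second is suggested by~\cite{Blazej}, since our instances use linearly many heights: if $G$ is a path and $H=(V(G),\emptyset)$, is \UPE{} fixed-parameter tractable in the number of distinct heights?

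\end{document}
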